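\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\p}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\ep}{\epsilon}
\newcommand{\fL}{\mathfrak L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
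\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ev}{ev}

\title{Very rare events for diffusion processes in short time:\\ beyond nilpotence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the short time large deviations of $|f(x(\ep^2))|$, where $x$ is a degenerate diffusion and $f$ is any function whose derivatives along the driving vector fields span a finite dimensional space. This covers the matrix coefficients of invariant diffusions on every Lie group. Beyond the classical regime the rate is either $\ep^{-2\alpha}$ or $\ep^{-2\alpha}\log^{\alpha+1}(1/\ep)$. The exponent $\alpha$ is a rational number given by an algebraic infimum, and the logarithm is present exactly when this infimum is not attained. We also prove a graded Large Deviation Principle on path space without nilpotence.
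\end{abstract}

\section{Introduction}

The short time large deviations of a diffusion are described by its horizontal paths (see \cite{Az}, \cite{DZ}). For a degenerate diffusion there are natural events that no horizontal path approaches, and the classical theory gives no order of magnitude for them. Ben Arous and Wang \cite{BW} named them \emph{very rare events}, and studied them when the driving vector fields generate a nilpotent Lie algebra. In this paper we remove the nilpotence assumption, and we find the exact logarithmic asymptotics for a large class of these events.

Let $X_0,\dots,X_m$ be smooth vector fields on a manifold $M$, let $\fL$ be the Lie algebra they generate, and let
\begin{equation}\label{eq-sde}
dx(t)=\sum_{i=1}^mX_i(x(t))\circ dw^i_t+X_0(x(t))\,dt,\qquad x(0)=x_0 .
\end{equation}
We assume that \eqref{eq-sde} and the associated controlled equations, with or without drift, have global solutions. We put $x^\ep(s)=x(\ep^2s)$. The \emph{leaf} of $x_0$ is the set of points reached from $x_0$ along integral curves of $X_1,\dots,X_m$. As in \cite{BW}, a set $B$ of paths has \emph{grade} $\alpha$ if $-\ep^{2\alpha}\log\p(x^\ep\in B)$ stays between two positive constants as $\ep\to0$.

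The main results of \cite{BW} (Theorems 1.4, 1.5 and 3.4 there) concern nilpotent $\fL$. They give a finite list of rational grades, an end point event for each grade, and upper and lower estimates at each grade, which need not match. The authors expect an analogous theory for solvable $\fL$, on the basis of the second diffusion below.

\begin{example}\label{ex-old}
The Kolmogorov diffusion $(w_t,\int_0^tw_sds)$ has a nilpotent Lie algebra, and the diffusion $(w_t,\int_0^te^{w_s}ds)$ has a solvable one. For their second coordinates one has respectively (see \cite{BW})
\[
\ep^6\log\p(|x^2(\ep^2)|>1)\to-\frac32,\qquad
\frac{\ep^2}{\log^2(1/\ep)}\log\p(|x^2(\ep^2)|>1)\to-2 .
\]
\end{example}

Further rates appear when $\fL$ is not solvable.

\begin{example}\label{ex-sl2}
On $\R^2$ take $X_0=x^2\frac{\partial}{\partial x^1}$, $X_1=x^1\frac{\partial}{\partial x^2}$ and $x_0=(0,1)$, so that $\fL=\mathfrak{sl}_2(\R)$. We will see that for every $a>0$
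\begin{equation}\label{eq-sl2}
\lim_{\ep\to0}\frac{\ep^6}{\log^4(1/\ep)}\log\p(|x^1(\ep^2)|>a)=-8 .
\end{equation}
\end{example}

The coordinates in these examples share the following property. For a multi-index $J=(j_1,\dots,j_k)\in\{0,\dots,m\}^k$, $k\ge0$, write $X_J=X_{j_1}\cdots X_{j_k}$.

\begin{definition}
A function $f\in C^\infty(M)$ is \emph{of finite type} if the functions $X_Jf$ span a finite dimensional space.
\end{definition}

Polynomials are of finite type when the $X_i$ are affine. If the $X_i$ are complete and $\dim\fL<\infty$, then $x$ is the image of a left invariant diffusion on a simply connected Lie group \cite{Pal}. On that group all matrix coefficients of finite dimensional representations are of finite type, and by Ado's theorem they include local coordinates. Sums and products of functions of finite type are of finite type.

Let $\cF$ be a finite dimensional space of functions stable under all the $X_i$. When a function $f$ is given, we take $\cF=\Span\{X_Jf\}$. Put
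\[
V=\cF/\{g\in\cF:\ X_Jg(x_0)=0\text{ for all }J\}.
\]
Let $A_i\in\End(V)$ be induced by $X_i$, and let $\xi\in V^*$ be the evaluation at $x_0$. Let $H$ be the group generated by the $e^{sA_i}$, $1\le i\le m$. It spans the unital algebra $\cA$ generated by $A_1,\dots,A_m$.

We are in the \emph{polynomial case} if all eigenvalues of all elements of $H$ have modulus one. We then let $\cN$ be the radical of $\cA$, that is, its largest nilpotent ideal. Otherwise we are in the \emph{exponential case}, and we let $\cN=\cA$. In both cases $\cN^0=\cA$.

\begin{definition}
The \emph{index} of $f$ is
\begin{equation}\label{eq-index}
\alpha(f)=\inf\Big\{1+\frac{2p}{n}:\ p\ge1,\ n=n_0+\dots+n_p\ge1,\ \ \xi\,\cN^{n_0}A_0\,\cN^{n_1}\cdots A_0\,\cN^{n_p}f\ne\{0\}\Big\},
\end{equation}
with $\inf\emptyset=\infty$.
\end{definition}

If $H$ is unipotent, then $\cN$ is spanned by the nonempty products of $A_1,\dots,A_m$. Writing $p(J)$ and $n(J)$ for the numbers of zero and nonzero entries of $J$, we then have
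\begin{equation}\label{eq-index-simple}
\alpha(f)=\inf\Big\{1+\frac{2p(J)}{n(J)}:\ p(J),n(J)\ge1,\ X_Jf(x_0)\neq0\Big\},
\end{equation}
and one infimum is attained if and only if the other is. The general definition discounts the directions in which $H$ only rotates.

Normalize $f(x_0)=0$, and let $a_0$ be the supremum of $|f|$ on the leaf. For $0<a<a_0$ the event $\{|f(x^\ep(1))|>a\}$ has grade $1$, by the classical theory. Our main result treats all $a>a_0$.

\begin{theorem}\label{main1}
Let $f$ be of finite type, with $f(x_0)=0$ and $a_0<\infty$. Let $\alpha=\alpha(f)$.
\begin{itemize}
\item[(1)] If $\alpha=\infty$, then $|f(x^\ep(1))|\le a_0+C\ep^2$ almost surely, for $\ep\le1$.
\item[(2)] If the infimum \eqref{eq-index} is attained, then $|f(x^\ep(1))|$ satisfies a Large Deviation Principle (LDP) at rate $\ep^{-2\alpha}$. The rate function $J_f$ is good and nondecreasing. It vanishes on $[0,a_0]$, and it is finite and positive on $(a_0,\infty)$.
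\item[(3)] If the infimum is finite and not attained, then $\alpha$ is still rational, and $|f(x^\ep(1))|$ satisfies an LDP at rate $\ep^{-2\alpha}\log^{\alpha+1}(1/\ep)$. The rate function is $J_f=c(f)\mathbf 1_{(a_0,\infty)}$, with $0<c(f)<\infty$. In particular, for every $a>a_0$,
\begin{equation}\label{eq-log-limit}
\lim_{\ep\to0}\frac{\ep^{2\alpha}}{\log^{\alpha+1}(1/\ep)}\log\p\big(|f(x^\ep(1))|>a\big)=-c(f).
\end{equation}
\end{itemize}
\end{theorem}

Variational formulas for $J_f$ and $c(f)$ are given in \eqref{eq-Jf} and \eqref{eq-cf}. The list of rates cannot be shortened, and the structure of $\fL$ restricts which of them occur.

\begin{theorem}\label{main2}
\begin{itemize}
\item[(1)] If $f$ is a polynomial on a simply connected nilpotent group and the $X_i$ are left invariant, case (3) does not occur. Each grade $\alpha_k>1$ of \cite{BW} is the index of a linear function of the exponential coordinates.
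\item[(2)] If $\fL$ is solvable, case (3) occurs only with $\alpha=1$, and $c(f)$ is then given by the explicit formula \eqref{eq-solv}.
\item[(3)] Every rational $\alpha>1$ occurs in case (2) for some diffusion, and every rational $\alpha\ge1$ occurs in case (3).
\end{itemize}
\end{theorem}

Let $\Psi^\ep(h)$ be the solution of $d\psi=\ep\sum_iX_i(\psi)dh^i+\ep^2X_0(\psi)ds$, $\psi(0)=x_0$. It is asked in \cite{BW} for which events the logarithm of the probability is governed by the cost of this control problem. The events above have this property.

\begin{theorem}\label{main3}
In cases (2) and (3) of Theorem \ref{main1}, let $a>a_0$ be a continuity point of $J_f$, and let $I^\ep(a)=\inf\{\frac12\int_0^1|\dot h|^2:\ |f(\Psi^\ep(h)(1))|>a\}$. Then
\[
\lim_{\ep\to0}\frac{\log\p(|f(x^\ep(1))|>a)}{I^\ep(a)}=-1 .
\]
\end{theorem}

At the power rates we also obtain estimates for arbitrary Borel sets, in Theorem \ref{thm-graded}. They need no nilpotence, and in the nilpotent case they hold at every real grade. They also repair \cite[Theorem 3.4]{BW}, which is not correct as stated (see Remark \ref{rmk-correction}). We do not treat arbitrary Borel sets at the logarithmic rates.

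One would like the classification of Theorem \ref{main1} to hold for the one-sided events $\{f>a\}$ as well. This is false even for nilpotent $\fL$ and polynomial $f$, where such an event can have an irrational grade. The finite type assumption cannot be dropped either. Both facts are proved in Section \ref{sec-bad}.

Apart from \cite{BW}, the closest results we know concern particular classes of operators. Barilari and Paoli \cite{BP} treat linear drifts with additive noise, Pagliarani and Polidoro \cite{PP} prove Varadhan estimates for a class of weak H\"ormander operators, and Ren, Yang and Zhang \cite{RYZ} obtain the rate $\ep^{-6}$ for kinetic equations with singular drift. F\"oldes and Herzog \cite{FH} compute short time scalings for polynomial drifts with additive noise. Example \ref{ex-sl2} is the Schr\"odinger equation with a white noise potential, whose long time tails are discussed in \cite{FLRT}.

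Our strategy replaces the stochastic Taylor formula by the linear equation on $V$. Section \ref{sec-model} proves an LDP for a linear equation with a fast rotation. Section \ref{sec-general} reduces to it by flags and dilations, an idea taken from \cite{BW}. In Section \ref{sec-log} the time interval is cut into about $\log(1/\ep)$ blocks, and we study the product of the corresponding random matrices. The link between such products and the joint spectral radius is known for a fixed law \cite{Sert}. Examples are in Section \ref{sec-example}.

\section{Large Deviations for a model linear diffusion}\label{sec-model}

Let $K_1,\dots,K_m$ be skew-symmetric $d\times d$ matrices, and let $K$ be the closure of the group generated by the $e^{sK_i}$. Let $A^\ep\to A$ and $N_i^\ep\to N_i$ be matrices. Let $v,\ell>0$ depend on $\ep$, with $v\to\infty$, $\ell\to\infty$ and $\ell^2/v\to0$. If all the $K_i$ vanish, $\ell$ plays no role and no condition on it is needed. Consider
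\begin{equation}\label{eq-model}
dG=G\Big(A^\ep ds+v^{-1/2}\sum_i(\ell K_i+N_i^\ep)\circ dw^i\Big),\qquad G(0)=1 .
\end{equation}
Write $G=\Gamma k$, where $dk=\ell v^{-1/2}k\sum_iK_i\circ dw^i$ and $k(0)=1$. Then $k$ stays in $K$, and in It\^o form
\begin{equation}\label{eq-Gamma}
d\Gamma=\Gamma\,k\Big(\tilde A^\ep ds+v^{-1/2}\sum_iN_i^\ep dw^i\Big)k^{-1},\qquad
\tilde A^\ep=A^\ep+\frac1{2v}\sum_i\big((N_i^\ep)^2+\ell[K_i,N_i^\ep]\big)\to A .
\end{equation}
Since $k$ is orthogonal, It\^o's formula for $\|\Gamma\|^P$ and Gronwall's lemma give
\begin{equation}\label{eq-moment}
\|G(s)\|_{L^P}\le C\exp\big(Cs(1+P/v)\big),\qquad P\ge2,\ s\ge0 .
\end{equation}
For small $\ep$ this holds uniformly over $A^\ep,N_i^\ep$ in bounded sets of complex matrices.

The rate function is obtained by averaging over the fast rotation, as in singularly perturbed control \cite{GN}. A \emph{trajectory} of duration $T$ is a pair $(k,u)$ with $u\in L^2([0,T],\R^m)$, $k(0)\in K$ and $\dot k=k\sum_iu_iK_i$. Its \emph{mean velocity} and \emph{mean energy} are the averages over $[0,T]$ of
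\[
b(k,u)=k\Big(A+\sum_iu_iN_i\Big)k^{-1}\qquad\text{and}\qquad\tfrac12|u|^2 .
\]

\begin{definition}
The \emph{Lagrangian} $\cL(B)$ of $(A,K_i,N_i)$ is the infimum of the lower limits of the mean energies, over all sequences of trajectories whose durations tend to infinity and whose mean velocities tend to $B$.
\end{definition}

Clearly $\cL$ is lower semicontinuous, $\cL(A)=0$, and $\cL(kBk^{-1})=\cL(B)$ for $k\in K$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq-coercive}
\dist\big(B,\ \mathrm{conv}\{kAk^{-1}:k\in K\}\big)\le C\sqrt{\cL(B)} .
\end{equation}
If $K$ is trivial, then $\cL(B)=\inf\{\frac12|u|^2:A+\sum_iu_iN_i=B\}$.

\begin{lemma}\label{lemma-concat}
Let $\cL(B)<\infty$ and $\delta>0$. For all large $T$ and all $k_0,k_1\in K$, there is a trajectory of duration $T$ that starts at $k_0$, ends within $\delta$ of $k_1$, has mean velocity within $\delta$ of $B$, and has mean energy at most $\cL(B)+\delta$. Moreover $\cL$ is convex.
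\end{lemma}

\begin{proof}
Fix $\eta>0$. The group generated by the $e^{sK_i}$ contains a finite $\eta$-net of $K$. So any point of $K$ can be steered in unit time to within $\eta$ of any other, with energy at most $C_\eta$. Call this a reset.

Take a trajectory $(k^*,u^*)$ of long duration $T^*$ whose mean velocity and mean energy are within $\eta$ of $B$ and $\cL(B)$. Starting from $k_0$, alternate a reset towards $k^*(0)$ with the control $u^*$. Each run of $u^*$ follows a left translate of $k^*$ by an element within $\eta$ of the identity, so its mean velocity is $B+O(\eta)$. Finish with $u=0$ for a time at most $T^*+1$, and a reset towards $k_1$. The errors in the two means are $O(\eta)+O_\eta(1/T^*+T^*/T)$, which proves the first claim. Convexity follows by concatenating two such trajectories.
\end{proof}

For a path $\gamma$ on $[0,T]$ with $\gamma(0)=1$, $\dot\gamma=\gamma B$ and $B\in L^2$, put
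\[
I(\gamma)=\int_0^T\cL(B(s))\,ds .
\]
For all other paths put $I(\gamma)=\infty$.

\begin{theorem}\label{thm-model}
The pair $(\Gamma,k(T))$ satisfies an LDP on $C([0,T],\End(\R^d))\times K$ at rate $v$, with good rate function $(\gamma,k)\mapsto I(\gamma)$.
\end{theorem}

\begin{proof}
Weak $L^2$ convergence of $B$ implies uniform convergence of $\gamma$. Hence $I$ is good, by \eqref{eq-coercive} and because $\cL$ is convex and lower semicontinuous. We use the weak convergence method (see \cite{DS} for multiscale problems). By \cite[Section 1.2]{DE}, it suffices to prove that $-v^{-1}\log\E e^{-v\Phi(\Gamma,k(T))}\to\inf(I+\Phi)$ for bounded Lipschitz $\Phi$.

(1) We first remove the noise. The Bou\'e--Dupuis formula \cite{BD} states that
\begin{equation}\label{eq-BD}
-\frac1v\log\E e^{-v\Phi(\Gamma,k(T))}=\inf_u\E\Big[\frac12\|u\|_{L^2}^2+\Phi(\Gamma^u,k^u(T))\Big].
\end{equation}
Here $u$ is progressively measurable, and $(\Gamma^u,k^u)$ is driven by $w+\sqrt v\int_0^\cdot u$. Nearly optimal controls have bounded expected energy. Stopping them, we may impose $\|u\|_{L^2}\le R$ almost surely, with an error $O(R^{-2})$ uniform in $\ep$.

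Let $\kappa^u$ and $\gamma^u$ start at the identity and solve
\[
\dot\kappa^u=\ell\,\kappa^u\sum_iu_iK_i,\qquad\dot\gamma^u=\gamma^u\,b(\kappa^u,u).
\]
The large terms cancel in
\[
d\big(k^u(\kappa^u)^{-1}\big)=k^u\sum_i\Big(\frac{\ell}{\sqrt v}K_i\,dw^i+\frac{\ell^2}{2v}K_i^2\,ds\Big)(\kappa^u)^{-1}.
\]
So $\|k^u-\kappa^u\|_\infty\to0$ in every $L^P$, uniformly in $u$. Next, $\Gamma^u$ solves \eqref{eq-Gamma} with $\tilde A^\ep$ replaced by $\tilde A^\ep+\sum_iu_iN_i^\ep$, and $\|\gamma^u\|_\infty\le C_R$. The inequalities of Doob and Gronwall give $\E\|\Gamma^u-\gamma^u\|_\infty^2\to0$, uniformly over $\|u\|_{L^2}\le R$. Therefore \eqref{eq-BD} differs by $o(1)$ from the deterministic quantity
\[
m_\ep=\inf_{u\in L^2}\Big(\frac12\|u\|^2_{L^2}+\Phi(\gamma^u,\kappa^u(T))\Big).
\]

(2) Take near minimizers $u^\ep$ of $m_\ep$. Any sequence $\ep\to0$ has a subsequence along which $b(\kappa^{u^\ep},u^\ep)$ converges weakly to some $B$, $\gamma^{u^\ep}\to\gamma$, and $\kappa^{u^\ep}(T)$ converges. Cut $[0,T]$ into $2^n$ equal intervals $Q$, and let $B_Q$ be the mean of $B$ on $Q$. After a time change, the restriction of $(\kappa^{u^\ep},u^\ep)$ to $Q$ is a trajectory of duration $\ell|Q|\to\infty$. Hence
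\[
\sum_Q|Q|\,\cL(B_Q)\le\liminf\tfrac12\|u^\ep\|_{L^2}^2 .
\]
Letting $n\to\infty$, Fatou's lemma gives the same bound for $I(\gamma)$. Thus $\liminf m_\ep\ge\inf(I+\Phi)$.

(3) Conversely, let $I(\gamma)<\infty$ and $k_1\in K$. By Jensen's inequality, $\sum_Q|Q|\cL(B_Q)\le I(\gamma)$. Apply Lemma \ref{lemma-concat} successively to each $B_Q$, with duration $\ell|Q|$, target $k_1$ and $\delta=1/n$. Letting $n\to\infty$ slowly as $\ep\to0$, we get controls with energy at most $I(\gamma)+o(1)$, such that $b(\kappa^u,u)\to B$ weakly and $\kappa^u(T)\to k_1$. Thus $\limsup m_\ep\le I(\gamma)+\Phi(\gamma,k_1)$.
\end{proof}

By contraction, $G(T)$ satisfies an LDP with good rate function
\[
I_T(g)=\inf\{I(\gamma):\ g\in\gamma(T)K\}.
\]
We put $\cR_T=\{I_T<\infty\}$. The $K$-invariance of $\cL$ and \eqref{eq-coercive} give
\begin{equation}\label{eq-subadd}
I_{T+T'}(gg')\le I_T(g)+I_{T'}(g'),\qquad\log\|g\|\le C\big(1+\sqrt{I_1(g)}\big).
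\end{equation}

\section{General finite type case}\label{sec-general}

Let $\cF$, $V$, $A_i$ and $\xi$ be as in the introduction. We may assume $d=\dim V\ge1$. Let $G$ solve
\[
dG=G\Big(A_0\,dt+\sum_{i=1}^mA_i\circ dw^i\Big),\qquad G(0)=1 .
\]
The evaluation $\ev(x(t))\in\cF^*$ solves the same linear equation as $\xi G(t)\in V^*\subset\cF^*$. By uniqueness,
\[
g(x(t))=\xi\,G(t)\,g,\qquad g\in\cF .
\]

\subsubsection*{The compact part of the horizontal group}

The distinction between our two cases is the one that governs the growth of Lie groups \cite{Gui}. In the polynomial case we separate rotations from translations.

\begin{lemma}\label{lemma-structure}
In the polynomial case there is a subalgebra $\cS$ with $\cA=\cS\oplus\cN$. Write $A_i=K_i+N_i$ accordingly, for $i\ge1$.
\begin{itemize}
\item[(1)] The $K_i$ are skew-symmetric for some inner product on $V$, and $K$ spans $\cS$.
\item[(2)] Let $\cD\subset\cN$ be the set on which the Lagrangian of $(0,K_i,N_i)$ is finite. Then $\cN$ is spanned by the products of elements of $K\cup\cD$ having at least one factor in $\cD$.
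\end{itemize}
\end{lemma}

\begin{proof}
Wedderburn's principal theorem gives a semisimple unital complement $\cS$.

(1) This is Burnside's trace argument. The projection of $H$ on $\cS$ is a group that spans $\cS$. Its traces are bounded by $d$, because the trace vanishes on $\cN$. The trace form is nondegenerate on $\cS$, so this group is bounded, and it preserves an inner product.

(2) Consider the ideal $\cN'=\Span(\cS\cD\cS)+\cN^2$. Let $h\in H$. There is a $1$-periodic control $u$ such that the solution of $\dot h(s)=h(s)\sum_iu_iA_i$, $h(0)=1$, satisfies $h(l)=h^l$ for integers $l\ge0$. Modulo $\cN^2$ we have $h^l=(1+lb_l)k(l)$, where $b_l$ is the mean velocity over $[0,l]$ of the trajectory $(k,u)$ with $k(0)=1$. The sequence $b_l$ is bounded and its limit points lie in $\cD$. So $h^l=o(l)$ in $\cA/\cN'$, and the same holds for $h^{-1}$. By the Jordan form, the powers of $h$ are bounded in $\cA/\cN'$.

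The image $H'$ of $H$ in $\cA/\cN'$ is thus a connected Lie group whose one-parameter subgroups are bounded. Its Lie algebra meets $\cN/\cN'$ trivially, since $e^{sZ}=1+sZ$ there. So it embeds in the skew-symmetric matrices, and it is the direct sum of an abelian algebra and a compact semisimple one. By Weyl's theorem, $H'$ is a product of a compact group and finitely many one-parameter subgroups. Hence $H'$ is bounded.

An algebra spanned by a bounded group is semisimple, because its regular representation is then completely reducible. Therefore $\cN'=\cN$. Iterating this identity and using the nilpotence of $\cN$ gives (2).
\end{proof}

\subsubsection*{Flag and dilations for the grade $\alpha$}

A \emph{word} $W$ is a finite sequence of letters of three kinds: the letter $A_0$, \emph{marked} elements of $\cN$, and \emph{unmarked} elements of $\cA$. We also write $W$ for the product of its letters. Let $p(W)$ be the number of letters $A_0$, and $n(W)$ the number of marked letters. Call $W$ \emph{proper} if $p(W)+n(W)\ge1$.

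Fix a real number $\alpha\ge1$ and put
\[
\beta=\frac{\alpha-1}2,\qquad\omega(W)=p(W)-\beta\,n(W),\qquad\nu(g)=\inf\{\omega(W):\ \xi Wg\ne0\}\quad(g\in V).
\]
By the definition of $V$, we have $\nu(g)<\infty$ for $g\ne0$.

\begin{definition}
The grade $\alpha$ is \emph{admissible} if $\nu>-\infty$ on $V$.
\end{definition}

The grade $1$ is always admissible. For this grade we set $K_i=0$, $N_i=A_i$ and $\cD=\Span\{A_1,\dots,A_m\}$, and marks play no role. A grade $\alpha>1$ can be admissible only in the polynomial case, since otherwise $1\in\cN$. We then use the decomposition of Lemma \ref{lemma-structure}. We regard the $N_i$ and the elements of $\cD$ as marked, and the elements of $K$ as unmarked.

Let $\alpha$ be admissible. For every letter $Z$ we have $\nu(Zg)\ge\nu(g)-\omega(Z)$. The sets $\{\nu\ge c\}$ therefore form a finite flag of $\cA$-invariant subspaces. Taking orthogonal complements, we get a $K$-invariant decomposition $V=\bigoplus_\nu V_\nu$ with $\{\nu\ge c\}=\bigoplus_{\nu\ge c}V_\nu$.

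For $\tau>0$ let $D_\tau$ act on $V_\nu$ as multiplication by $\tau^\nu$, and put
\[
W^\tau=\tau^{\omega(W)}D_\tau WD_\tau^{-1},\qquad\xi^\tau=\xi D_\tau^{-1}.
\]
Only nonnegative powers of $\tau$ occur in $W^\tau$, by the inequality above. The same holds for $\xi^\tau$, because $\xi$ vanishes on $\{\nu>0\}$. Denote the limits as $\tau\to0$ by $\bar W$ and $\bar\xi$. Note that $\bar W$ maps $V_\nu$ into $V_{\nu-\omega(W)}$.

By Brownian scaling, $G^\tau(s)=D_\tau G(\tau s)D_\tau^{-1}$ solves \eqref{eq-model} with
\begin{equation}\label{eq-parameters}
(A^\ep,N_i^\ep)=(A_0^\tau,N_i^\tau),\qquad v=\tau^{-\alpha},\qquad\ell=\tau^{-\beta}.
\end{equation}
Here $\ell^2/v=\tau$. Take $\tau=\ep^2$, and write $G^\tau=\Gamma k$ as in Section \ref{sec-model}. Define the dilation $T_\ep\zeta=\zeta D_{\ep^2}^{-1}$ of $V^*$, and the dilated process $Y^\ep(s)=T_\ep\ev(x^\ep(s))$. As in \cite{BW}, put
\[
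\mathbf{Cl}^\alpha(B)=\bigcap_{\delta>0}\overline{\bigcup_{\ep\le\delta}T_\ep B},\qquad
\mathbf{Int}^\alpha(B)=\bigcup_{\delta>0}\Big(\bigcap_{\ep\le\delta}T_\ep B\Big)^{\circ}.
\]

\begin{theorem}\label{thm-graded}
Let $\alpha\ge1$ be admissible, and let $I$ be the rate function associated with $(\bar A_0,K_i,\bar N_i)$. Then $(Y^\ep k^{-1},Y^\ep(1))$ satisfies an LDP on $C([0,1],V^*)\times V^*$ at rate $\ep^{-2\alpha}$, with good rate function
\[
(\phi,\zeta)\mapsto\inf\{I(\gamma):\ \bar\xi\gamma=\phi,\ \zeta\in\phi(1)K\}.
\]
If $K$ is trivial, $Y^\ep$ itself satisfies an LDP with rate function
\[
I^\alpha(\phi)=\inf\Big\{\frac12\int_0^1|u|^2:\ \dot\phi=\phi\Big(\bar A_0+\sum_iu_i\bar N_i\Big),\ \phi(0)=\bar\xi\Big\},
\]
and for every Borel set $B\subset C([0,1],V^*)$,
\[
-\inf_{\mathbf{Int}^\alpha(B)}I^\alpha\le\liminf_{\ep\to0}\ep^{2\alpha}\log\p(\ev(x^\ep)\in B)
\le\limsup_{\ep\to0}\ep^{2\alpha}\log\p(\ev(x^\ep)\in B)\le-\inf_{\mathbf{Cl}^\alpha(B)}I^\alpha .
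\]
For arbitrary $K$, the same bounds hold for the end point and Borel sets $B\subset V^*$, with the rate function of $Y^\ep(1)$.
\end{theorem}

\begin{proof}
We have $Y^\ep=\xi^\tau\Gamma k$. Since $\xi^\tau\to\bar\xi$ and $I$ is good, replacing $\xi^\tau$ by $\bar\xi$ gives an exponentially equivalent process. Theorem \ref{thm-model} and the contraction principle give the LDP.

The bounds follow as in \cite[Section 2]{BW}. The event is $\{Y^\ep\in T_\ep B\}$. For $\ep\le\delta$, the set $T_\ep B$ lies between the open set and the closed set indexed by $\delta$ above. Apply the LDP and let $\delta\to0$. Since the rate function is good, its infima over the decreasing closed sets converge to its infimum over their intersection.
\end{proof}

\subsubsection*{The critical grade of a function}

From now on $f$ is as in Theorem \ref{main1}. The vectors $Wf$ span $V$ and the forms $\xi W$ span $V^*$. We refer to this as \emph{minimality}. The values of $f$ on the leaf are the numbers $\xi hf$, $h\in H$.

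\begin{lemma}\label{lemma-index}
\begin{itemize}
\item[(1)] In the exponential case $\alpha(f)=1$, and the infimum is not attained.
\item[(2)] In the polynomial case $\alpha(f)>1$, $\xi\cN f=0$, and $|\xi kf|\le a_0$ for $k\in K$.
\item[(3)] If $\alpha=\alpha(f)$ is finite, it is admissible and $\nu(f)\ge0$. If moreover $\tr\bar W=0$ for all proper words, the infimum is attained.
\item[(4)] A finite index is rational.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\cZ_0=\{z\in\cA:\xi\cA z\cA f=0\}$. The forms $z\mapsto\xi hzh'f$, with $h,h'\in H$, span the dual of $\cA/\cZ_0$ and are bounded on $H$. So $H$ is bounded in $\cA/\cZ_0$, and this algebra is semisimple.

(1) If the set in \eqref{eq-index} were empty, minimality would give $A_0=0$ and then $\cZ_0=0$. The group $H$ would be bounded, which is impossible in the exponential case. So the set is nonempty, and $n$ can be increased at will because $1\in\cN$.

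(2) Semisimplicity gives $\cN\subset\cZ_0$. Thus $\xi hf=\xi kf$ when $k$ is the projection of $h$ on $\cS$, and these $k$ are dense in $K$. Since $\cN^d=0$, we have $n\le2dp$ in \eqref{eq-index}, so $\alpha(f)>1$.

(3) The definition of $\alpha(f)$, together with (2), gives $\nu(f)\ge0$. Hence $\nu(Wf)\ge-\omega(W)$, and $\alpha$ is admissible by minimality. Moreover $f^\tau=D_\tau f$ has a limit $\bar f$, and
\begin{equation}\label{eq-weight}
\xi^\tau W^\tau f^\tau=\tau^{\omega(W)}\,\xi Wf .
\end{equation}

Suppose that the traces vanish. The limits of proper words then span an algebra of nilpotent matrices, so any product of $d$ of them is zero. There is $\delta>0$ such that $Z^\tau=\bar Z+O(\tau^\delta)$ for every letter $Z$. Cut a word $W$ into pieces, each having $n+p\ge d$. This gives $W^\tau=O(\tau^{\delta\lfloor(n+p)/d\rfloor})$, where now $n=n(W)$ and $p=p(W)$. By \eqref{eq-weight}, $\xi Wf\ne0$ forces
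\[
p-\beta n\ge\delta\lfloor(n+p)/d\rfloor .
\]
So $p/n\ge\beta+\delta/(2d)$ for all but finitely many of the pairs in \eqref{eq-index}, and the infimum is attained.

(4) If $\beta$ were irrational, every proper word would have $\omega(W)\neq0$, and hence $\tr\bar W=0$. By (3) the infimum would be attained, and thus rational.
\end{proof}

Whenever $\alpha(f)$ is finite we now take $\alpha=\alpha(f)$, and we write $\beta=r/q$ in lowest terms. Then $W^\tau$, $\xi^\tau$ and $f^\tau$ are polynomials in $y=\tau^{1/q}$. We denote these polynomials by $\hat W$, $\hat\xi$ and $\hat f$, and call $\hat W$ the \emph{lift} of $W$. From here on $y$ is an indeterminate, independent of $\tau$.

For $j\ge0$, the \emph{system of order $j$} is equation \eqref{eq-model} on $V[y]/(y^{j+1})$, with coefficients $(\hat A_0,K_i,\hat N_i)$ and with $v,\ell$ as in \eqref{eq-parameters}. We denote its solution by $\hat G^\tau$. The system of order $0$ has coefficients $(\bar A_0,K_i,\bar N_i)$. At every order $\hat A_0$ is nilpotent, because $\hat A_0^l=O(y^{ql-C})$ with $C$ independent of $l$.

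\begin{lemma}\label{lemma-reach}
\begin{itemize}
\item[(1)] The lifts of all letters other than $A_0$ lie in the $\R[y]$-algebra generated by $K\cup\hat\cD$.
\item[(2)] At every order, the closure of $\cR_1$ contains the products
\begin{equation}\label{eq-products}
e^{s_0\hat A_0}h_1e^{s_1\hat A_0}\cdots h_le^{s_l\hat A_0},\qquad s_i>0,\quad\textstyle\sum_is_i=1,
\end{equation}
where each $h_i$ either belongs to $K$, or equals $e^{\sigma_i\hat Z_i}$ with $\sigma_i>0$ and $Z_i\in\cD$.
\item[(3)] Let $\alpha>1$ and $j=0$. Let $\varphi$ be a linear form on $\End(V)$ that is invariant under conjugation by the $D_\lambda$ and bounded on $\cR_1$. Then $\varphi(\bar W)=0$ for all proper words.
\end{itemize}
\end{lemma}

\begin{proof}
(1) This is clear for $\alpha=1$. For $\alpha>1$, consider a product of elements of $K\cup\cD$ with $l$ factors in $\cD$, and regard it as a single letter. Its lift is the product of the lifts of its factors, multiplied by $y^{r(l-1)}$ if it is marked and by $y^{rl}$ if it is not. Now apply Lemma \ref{lemma-structure}.

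(2) Take trajectories showing that $Z\in\cD$. Along a subsequence, the means of $k\hat A_0k^{-1}$ converge to some matrix $B$. Lifting is linear and commutes with conjugation by $K$. Running the trajectories $\lambda$ times faster therefore gives $\cL(B+\lambda\hat Z)<\infty$ for all $\lambda>0$. So $e^{sB+\sigma\hat Z}\in\cR_s$ for all $s,\sigma>0$. Also $e^{s\hat A_0}K\subset\cR_s$. Multiply these elements using \eqref{eq-subadd}, and let the durations of those of the first kind tend to $0$.

(3) We have $D_\lambda^{-1}\bar ZD_\lambda=\lambda^{\omega(Z)}\bar Z$. So $\varphi$ is bounded on the products \eqref{eq-products}, even without the constraint $\sum s_i=1$. The matrices $\bar A_0$ and $\bar Z_i$ shift the grading, so they are nilpotent. The value of $\varphi$ is thus a polynomial in the $s_i,\sigma_i$. It is bounded on the positive orthant, hence constant. Differentiating at $0$, we see that $\varphi$ vanishes on all products of elements of $K\cup\{\bar A_0\}\cup\bar\cD$ with at least one factor from $\{\bar A_0\}\cup\bar\cD$. By the proof of (1), the limit of a proper word is a linear combination of these.
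\end{proof}

\subsubsection*{The power rates}

The next lemma allows us to pass from half-lines to intervals.

\begin{lemma}\label{lemma-poincare}
Let $0<a<a'$ and $0<\theta<1$. For small $t$,
\[
\p(|f(x(t))|\ge a')\le C\,\p(a<|f(x(t))|<a')^\theta .
\]
\end{lemma}

\begin{proof}
The Malliavin derivative of $F=\xi G(t)f$ is $D^i_sF=\xi G(s)A_iG(s)^{-1}G(t)f$ for $s\le t$. All its moments are bounded for $t\le1$. Let $\chi$ be smooth, equal to $0$ on $[-a,a]$ and to $1$ outside $(-a',a')$. The Gaussian Poincar\'e inequality and H\"older's inequality give
\[
\p(|F|\le a)\,\p(|F|\ge a')\le\operatorname{Var}\chi(F)\le\E\big[\chi'(F)^2\|DF\|^2\big]\le C\,\p(a<|F|<a')^\theta .
\]
Finally $\p(|F|\le a)\to1$ as $t\to0$.
\end{proof}

We will also use the classical lower bound. If an open set $U$ meets $[0,a_0]$, it contains a value of $|f|$ on the leaf. Theorem \ref{thm-model}, with $K_i=0$, $N_i=A_i$ and $A^\ep=\ep^2A_0$, then gives
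\begin{equation}\label{eq-classical}
\p(|f(x^\ep(1))|\in U)\ge e^{-C/\ep^2}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main1}, (1) and (2)]
(1) By Lemma \ref{lemma-index} we are in the polynomial case, and $\xi Wf=0$ whenever $n(W)\ge1$. Minimality gives $\cN=0$. Then $G=\Gamma k$ with $k\in K$ and $\dot\Gamma=\Gamma kA_0k^{-1}$. So $\|G(t)-k(t)\|\le Ct$ for $t\le1$, while $|\xi k(t)f|\le a_0$.

(2) Here $\alpha>1$, and $f(x(t))=\xi^tG^t(1)f^t$. As in Theorem \ref{thm-graded}, we obtain an LDP at rate $t^{-\alpha}$ with the good rate function
\begin{equation}\label{eq-Jf}
J_f(a)=\inf\{I_1(g):\ |\bar\xi g\bar f|=a\},
\end{equation}
where $I_1$ refers to the system of order $0$. By \eqref{eq-classical}, $J_f=0$ on $[0,a_0]$.

Suppose $I_1(g)=0$. By \eqref{eq-coercive}, $g$ is the sum of some $k\in K$ and a linear combination of matrices $\bar W$ with $n(W)=0<p(W)$. By \eqref{eq-weight}, $\bar\xi g\bar f=\xi kf$, which has modulus at most $a_0$. Since $I_1$ is good, it follows that $J_f>0$ on $(a_0,\infty)$.

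Lemma \ref{lemma-poincare} and the LDP give $\theta\inf_{[a,a']}J_f\le J_f(a'')$ for $0<a<a'<a''$. Letting $\theta\uparrow1$ and $a'\downarrow a$ shows that $J_f$ is nondecreasing.

Finally, a word attaining the infimum is proper and satisfies $\bar\xi\bar W\bar f=\xi Wf\ne0$. The form $g\mapsto\bar\xi g\bar f$ is invariant under conjugation by the $D_\lambda$. By Lemma \ref{lemma-reach}(3), it is unbounded on $\cR_1$. So $J_f$ is finite at arbitrarily large points, and hence everywhere.
\end{proof}

\section{Logarithmic rates}\label{sec-log}

In this section $\alpha=\alpha(f)$ is finite and the infimum is not attained. We put
\[
\Theta(t)=t^{-\alpha}\log^{\alpha+1}(1/t).
\]
We will write $t=\mu\tau$, where $\tau$ is the length of a block and $\mu$ is of order $\log(1/t)$. Each block has rate $v=\tau^{-\alpha}$. The total rate $\mu v=\mu^{\alpha+1}t^{-\alpha}$ is then of order $\Theta(t)$.

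\subsubsection*{Expansion of $f$ by weights}

Put $\Lambda(z)=\hat\xi z\hat f$. The equation for $\hat G^\tau$ can also be solved without truncation, for each $y\in\mathbb C$. Its Picard iterates are polynomials in $y$, and they converge in every $L^P$, locally uniformly in $y$. So the solution is an entire $L^P$-valued function of $y$. Its Taylor polynomial of degree $j$ solves the system of order $j$.

Define $f_i(t)$ by $\Lambda(\hat G^1(t))=\sum_if_i(t)y^i$. When $\hat G^\tau$ is driven by $\tau^{-1/2}w_{\tau s}$, we have $\hat G^\tau(s;y)=D_\tau\hat G^1(\tau s;\tau^{-1/q}y)D_\tau^{-1}$. Hence
\begin{equation}\label{eq-expansion}
f(x(t))=\sum_{i\ge0}f_i(t),\qquad\Lambda(\hat G^\tau(\mu))=\sum_{i\ge0}\tau^{-i/q}f_i(t)\,y^i\quad\text{for }t=\mu\tau .
\end{equation}
Cauchy's inequality on $|y|=1$ and \eqref{eq-moment} give a constant $C_0$ such that
\begin{equation}\label{eq-cauchy}
\|f_i(t)\|_{L^v}\le\tau^{i/q}e^{C_0\mu}\qquad\text{for all }i\ge0,\ \mu\ge1\text{ and small }\tau .
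\end{equation}
Take $\mu=\kappa\log(1/t)$ with $\kappa>0$. If $i_0$ is large enough in terms of $\kappa$, then $\|\sum_{i>i_0}f_i(t)\|_{L^v}\le te^{-\mu}$ for small $t$. Therefore
\begin{equation}\label{eq-tail}
\p\Big(\Big|\sum_{i>i_0}f_i(t)\Big|>t\Big)\le\exp\big(-\kappa^{\alpha+1}\Theta(t)\big).
\end{equation}

The first term of the expansion satisfies
\begin{equation}\label{eq-f0}
|f_0(t)|\le a_0\quad\text{almost surely}.
\end{equation}
Indeed, in the polynomial case every proper word with $\xi Wf\ne0$ has $\omega(W)>0$. So \eqref{eq-weight} gives $f_0(t)=\xi k(t)f$. In the exponential case every word containing $A_0$ has $\omega(W)>0$. So $f_0(t)=\xi h(t)f$, where $h(t)\in H$ solves the equation without drift.

\subsubsection*{The algebra of order $j$}

Fix $j$ and work modulo $y^{j+1}$. Write $|\Lambda(z)|$ for the largest modulus of a coefficient of $\Lambda(z)$. Let $\cO$ be the $\R[y]$-span of the lifts of all words. It is a finite dimensional real algebra, and
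\[
\cJ=\{z\in\cO:\ \Lambda(\cO z\cO)=0\}
\]
is a two-sided ideal. Let $\pi$ be the projection of $\cO$ onto the quotient of $\cO/\cJ$ by its radical. Let $\varrho_j(g)$ be the spectral radius of $g$ in $\cO/\cJ$, which is also that of $\pi(g)$. Define
\begin{equation}\label{eq-cf}
c_j=\inf\Big\{\frac{T^\alpha I_T(g)}{(\log\varrho_j(g))^{\alpha+1}}:\ T>0,\ g\in\cR_T,\ \varrho_j(g)>1\Big\},\qquad
c(f)=\inf_{j\ge1}c_j\Big(\frac{2j}q\Big)^{\alpha+1}.
\end{equation}

\begin{lemma}\label{lemma-finite}
We have $c_j<\infty$ for all large $j$.
\end{lemma}

\begin{proof}
We first show that at order $0$ the set $\cR_1$ contains a matrix of spectral radius larger than $1$.

Let $\alpha>1$, and suppose that it does not. Then the trace is bounded on $\cR_1$. By Lemma \ref{lemma-reach}(3) and Lemma \ref{lemma-index}(3) the infimum is attained, which is a contradiction.

Let $\alpha=1$. Some $h\in H$ has spectral radius larger than $1$. By Lemma \ref{lemma-reach}(2), the closure of $\cR_1$ contains $\bar he^{\bar A_0}$. The matrices $h$ and $\bar he^{\bar A_0}$ are block triangular with the same diagonal blocks, so they have the same spectrum. This proves the claim.

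By minimality, choose words such that the $\xi W_a$ and the $W'_bf$ are bases of $V^*$ and $V$. If $z(y)$ represents an element of $\cJ$, then for all $a,b$
\[
y^{q\omega(W_a)+q\omega(W_b')}\,\xi W_aD_{y^q}^{-1}z(y)D_{y^q}W_b'f=O(y^{j+1}).
\]
So $z(y)=O(y^{j+1-C})$, with $C$ independent of $j$. For large $j$ the homomorphism $z\mapsto z(0)$ thus factors through $\cO/\cJ$, and $\varrho_j(g)$ is at least the spectral radius of $g(0)$. By the contraction principle, the set $\cR_1$ of order $j$ projects onto that of order $0$. The lemma follows.
\end{proof}

For the lower bound we must make the growth of a long product visible to $\Lambda$, by adding one block at each end. The difficulty is that the total time is prescribed, so these blocks must have a fixed duration.

Let $\cB\subset\cO$ be the $\R[y]$-algebra generated by the $e^{s\hat A_0}\hat Ze^{-s\hat A_0}$, where $s\in\R$ and $Z$ is a letter other than $A_0$. Put
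\[
\cE_s=\cB e^{s\hat A_0}=e^{s\hat A_0}\cB .
\]
The process $\hat G^\tau(s)e^{-s\hat A_0}$ solves an equation with coefficients in $\cB$. Hence $\hat G^\tau(s)\in\cE_s$ almost surely, and $\cR_s\subset\cE_s$.

\begin{lemma}\label{lemma-visible}
\begin{itemize}
\item[(1)] The set $\cR_1$ generates $\cE_1$ as an $\R[y]$-module.
\item[(2)] There is a constant $C$ such that for all $s\ge0$ and $z\in\cE_s$,
\[
\|\pi(z)\|\le C(1+s)^C\sup\{|\Lambda(bzb')|:\ b,b'\in\cE_1,\ \|b\|,\|b'\|\le1\}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
(1) The module generated by $\cR_1$ is closed, so it contains the products \eqref{eq-products}. By analyticity it contains them for all real $\sigma_i$, and all real $s_i$ with sum $1$. Differentiate in the $\sigma_i$ at $0$, and use Lemma \ref{lemma-reach}(1).

(2) For $\lambda>0$ consider the automorphism $(\Delta_\lambda z)(y)=D_\lambda^{-1}z(\lambda^{1/q}y)D_\lambda$. It satisfies
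\[
\Delta_\lambda\hat W=\lambda^{\omega(W)}\hat W,\qquad\Lambda(\Delta_\lambda z)(y)=\Lambda(z)(\lambda^{1/q}y).
\]
The algebra $\cB$ is preserved by $\Delta_\lambda$ and by $\Omega_s:z\mapsto e^{s\hat A_0}ze^{-s\hat A_0}$. For $s\ge0$ and $s'>0$ define a seminorm on $\cB$ by
\[
|z|_{s,s'}=\sup\{|\Lambda(e^{s\hat A_0}bzb'e^{s'\hat A_0})|:\ b,b'\in\cB,\ \|b\|,\|b'\|\le1\}.
\]
Its kernel $\cJ_{s,s'}$ is a two-sided ideal of $\cB$. With $\theta_{s,s'}=\Delta_{s+s'}^{-1}\Omega_s$ we have
\begin{equation}\label{eq-theta}
e^{s\hat A_0}ze^{s'\hat A_0}=\Delta_{s+s'}\big(\theta_{s,s'}(z)\,e^{\hat A_0}\big).
\end{equation}
Hence $\cJ_{s,s'}=\theta_{s,s'}^{-1}\cJ_{0,1}$.

Let $\cP$ be the intersection of the maximal two-sided ideals of $\cB$ that contain $\cJ_{0,1}$. Then $\cP/\cJ_{0,1}$ is the radical of $\cB/\cJ_{0,1}$, so $\cP^l\subset\cJ_{0,1}$ for some $l$. A finite dimensional algebra has finitely many maximal two-sided ideals, and a connected group of automorphisms fixes each of them. So $\cP$ is invariant under all $\Delta_\lambda$ and $\Omega_s$. It follows that $\cP^l\subset\cJ_{s,s'}$ for all $s,s'$.

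The sum of the spaces $\cE_s$, $s>0$, is a closed algebra containing $\cB$ and $\hat A_0$, so it equals $\cO$. Therefore $\cP^l\subset\cJ$. Moreover $\cO\cP=\cP\cO$ is a two-sided ideal of $\cO$, and it is nilpotent modulo $\cJ$. We conclude that $\pi(\cP)=0$.

Now let $z=z_0e^{s\hat A_0}$ with $z_0\in\cB$, and put $\theta=\theta_{1,s+1}$. Write $\lesssim$ for an inequality up to a factor $C(1+s)^C$. The norms of $e^{\pm s\hat A_0}$ and $\Delta_{s+2}^{\pm1}$ are $\lesssim1$. Using in turn $\pi(\cP)=0$, $\theta\cP=\cP$, $\cJ_{0,1}\subset\cP$ and \eqref{eq-theta}, we get
\[
\|\pi(z)\|\lesssim\dist(z_0,\cP)\lesssim\dist(\theta z_0,\cP)\lesssim|\theta z_0|_{0,1}\lesssim|z_0|_{1,s+1}.
\]
Finally $e^{\hat A_0}bz_0b'e^{(s+1)\hat A_0}=(e^{\hat A_0}b)\,z\,(\Omega_{-s}(b')e^{\hat A_0})$. The two outer factors lie in $\cE_1$ and have norms $\lesssim1$.
\end{proof}

\subsubsection*{Large deviations at a fixed order}

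Put $M_j(t)=\max_{i\le j}t^{-i/q}|f_i(t)|$. By \eqref{eq-expansion}, at order $j$ and for $\mu\ge1$,
\begin{equation}\label{eq-Mj}
M_j(t)\le|\Lambda(\hat G^\tau(\mu))|\le\mu^{j/q}M_j(t).
\end{equation}

\begin{proposition}\label{prop-order}
For all $j\ge0$ and $\eta>0$,
\[
\lim_{t\to0}\frac1{\Theta(t)}\log\p\big(M_j(t)>t^{-\eta}\big)=-c_j\,\eta^{\alpha+1}.
\]
Moreover $c_0=\infty$ and $\inf_jc_j>0$.
\end{proposition}

\begin{proof}
If $\cJ=\cO$, then $M_j=0$ and $c_j=\infty$. So we assume $\cJ\ne\cO$.

(1) We begin with the upper bound. We use two facts about a bounded set $\Sigma$ of matrices. By the Berger--Wang theorem \cite{BeWa}, its joint spectral radius is the supremum, over all $n$ and all products of $n$ elements of $\Sigma$, of the $n$-th root of the spectral radius of the product. By \cite{RS}, it is also the infimum of $\sup_{g\in\Sigma}\|g\|$ over all operator norms.

There is nothing to prove if $c_j=0$. Let $0<c<c_j$ and $\sigma=c(\alpha+1)$. Consider
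\[
\Sigma=\{e^{-I_1(g)/\sigma}g:\ g\in\cR_1\},
\]
acting on $\cO/\cJ$ by left multiplication. It is bounded, by \eqref{eq-subadd}. Let $g_1,\dots,g_n\in\cR_1$, $g=g_1\cdots g_n$ and $z=\frac1n\log^+\varrho_j(g)$. By \eqref{eq-subadd} and \eqref{eq-cf}, $\sum_lI_1(g_l)\ge I_n(g)\ge cnz^{\alpha+1}$. So
\[
\frac1n\Big(\log\varrho_j(g)-\frac1\sigma\sum_lI_1(g_l)\Big)\le z-\frac{z^{\alpha+1}}{\alpha+1}\le\frac\alpha{\alpha+1}.
\]
For every $\delta>0$ there is therefore a submultiplicative norm on $\cO/\cJ$ such that
\[
\sigma\log^+\|g\|-I_1(g)\le c\alpha+\delta\qquad\text{for all }g\in\cR_1 .
\]
Varadhan's lemma \cite[Theorem 4.3.1]{DZ} applies, thanks to \eqref{eq-moment}. It gives $\E\|\hat G^\tau(1)\|^{\sigma v}\le e^{v(c\alpha+2\delta)}$ for small $\tau$.

For an integer $\mu$, the matrix $\hat G^\tau(\mu)$ is a product of $\mu$ independent copies of $\hat G^\tau(1)$. By Markov's inequality,
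\[
\p\big(\|\hat G^\tau(\mu)\|>e^\mu\big)\le e^{\mu v(c\alpha+2\delta-\sigma)}=e^{-\mu v(c-2\delta)}.
\]
Since $\Lambda$ vanishes on $\cJ$, we have $|\Lambda|\le C\|\cdot\|$. Take $\mu=\lfloor\eta\log(1/t)-\log C\rfloor$, so that $\mu v\sim\eta^{\alpha+1}\Theta(t)$. The upper bound follows from \eqref{eq-Mj}, on letting $\delta\downarrow0$ and $c\uparrow c_j$.

(2) We turn to the lower bound. Fix $T>0$ and $g\in\cR_T$ with $\varrho_j(g)>1$, and let $1<\varrho'<\varrho''<\varrho_j(g)$. There are a neighborhood $U$ of $g$ and $c>0$ such that
\begin{equation}\label{eq-cone}
\|\pi(g_1\cdots g_n)\|\ge c\,(\varrho'')^n\qquad\text{for all }n\text{ and all }g_1,\dots,g_n\in U .
\end{equation}
To see this, split the regular representation of $\pi(\cO)$ as $E^+\oplus E^-$. Here $E^+$ carries the eigenvalues of $\pi(g)$ of maximal modulus, and $E^-$ the others. In suitable norms, $\pi(g)$ expands $E^+$ by at least $\varrho_1$ and $E^-$ by at most $\varrho_2$, where $\varrho_1>\max(\varrho_2,\varrho'')$. Every nearby operator preserves the cone $\|e^-\|\le\|e^+\|$, and on this cone it multiplies $\|e^+\|$ by at least $\varrho''$.

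Put
\[
n=\Big\lceil\frac{\eta\log(1/t)}{\log\varrho'}\Big\rceil,\qquad\mu=nT+2,\qquad\tau=t/\mu .
\]
Then $\hat G^\tau(\mu)=G_-ZG_+$ with independent factors. The matrices $G_\pm$ are copies of $\hat G^\tau(1)$, and $Z\in\cE_{nT}$ is a product of $n$ independent copies of $\hat G^\tau(T)$. By Theorem \ref{thm-model} and \eqref{eq-cone},
\begin{equation}\label{eq-middle}
\p\big(\|\pi(Z)\|\ge c(\varrho'')^n\big)\ge\exp\big(-nv(I_T(g)+o(1))\big).
\end{equation}

By Lemma \ref{lemma-visible}(1), choose generators $b_1,\dots,b_l\in\cR_1$ of the module $\cE_1$. Choose small neighborhoods $U_a$ of $b_a$ in $\cE_1$. Then any family with one element in each $U_a$ still generates $\cE_1$, and represents the unit ball with uniformly bounded coefficients. Since $\Lambda$ is $\R[y]$-linear, Lemma \ref{lemma-visible}(2) gives a constant $C$ such that
\[
\max_{a,a'}|\Lambda(b_a^-zb_{a'}^+)|\ge\mu^{-C}\|\pi(z)\|\qquad\text{for all }z\in\cE_{nT}\text{ and all choices of }b_a^\pm\in U_a .
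\]
Fix $z$. Let the $b_a^\pm$ be independent, with the law of $\hat G^\tau(1)$ conditioned on $U_a$. For some pair $(a,a')$, the corresponding term satisfies the inequality with probability at least $l^{-2}$. As $b_a\in\cR_1$, it follows that, uniformly in $z$,
\begin{equation}\label{eq-ends}
\p\big(|\Lambda(G_-zG_+)|\ge\mu^{-C}\|\pi(z)\|\big)\ge l^{-2}\min_a\p(\hat G^\tau(1)\in U_a)^2\ge e^{-C'v}.
\end{equation}

For small $t$ we have $c(\varrho'')^n\mu^{-C-j/q}>t^{-\eta}$. Also $nv\sim T^\alpha(\eta/\log\varrho')^{\alpha+1}\Theta(t)$ and $v=o(\Theta(t))$. Combining \eqref{eq-Mj}, \eqref{eq-middle} and \eqref{eq-ends},
\[
\liminf_{t\to0}\frac1{\Theta(t)}\log\p(M_j(t)>t^{-\eta})\ge-\frac{T^\alpha I_T(g)}{(\log\varrho')^{\alpha+1}}\,\eta^{\alpha+1}.
\]
Let $\varrho'\uparrow\varrho_j(g)$, and optimize over $T$ and $g$.

(3) The limit just proved and \eqref{eq-f0} give $c_0=\infty$. By \eqref{eq-cauchy} with $\mu=\log(1/t)$, we have $\p(M_j(t)>t^{-C_0-1})\le(j+1)e^{-\Theta(t)}$. Hence $c_j\ge(C_0+1)^{-\alpha-1}$ for all $j$.
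\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}(3)]
The index is rational by Lemma \ref{lemma-index}. For $\eta\ge0$ put
\[
e_j(\eta)=c_j(\eta+j/q)^{\alpha+1},\qquad e(\eta)=\min_{j\ge1}e_j(\eta).
\]
By Lemma \ref{lemma-finite} and Proposition \ref{prop-order}, the minimum is attained, finite and positive, and $e(\eta)\to e(0)$ as $\eta\to0$. Note that $c(f)=2^{\alpha+1}e(0)$. Fix $a>a_0$.

For the upper bound, fix $0<\delta<1/q$ and $\kappa>0$, and take $i_0$ as in \eqref{eq-tail}. Suppose that $t$ is small and $|f(x(t))|>a$. By \eqref{eq-f0}, either the event in \eqref{eq-tail} occurs, or $|f_j(t)|>t^\delta$ for some $1\le j\le i_0$. In the second case $M_j(t)>t^{-(j/q-\delta)}$. Apply Proposition \ref{prop-order}, then let $\delta\to0$ and $\kappa\to\infty$. We obtain
\[
\limsup_{t\to0}\frac1{\Theta(t)}\log\p(|f(x(t))|>a)\le-e(0).
\]

For the lower bound we must exclude cancellations between the $f_j$. For finite $c_j$, the functions $e_j^{1/(\alpha+1)}$ are distinct affine functions of $\eta$. So for all but countably many $\eta>0$, the minimum $e(\eta)$ is attained at a unique $j$. Fix such an $\eta$. Choose $\eta'>\eta$ such that $e_j(\eta')<e_i(\eta)$ for all $i\ne j$. Then choose $\kappa$ with $\kappa^{\alpha+1}>e_j(\eta')$, and $i_0\ge j$ as in \eqref{eq-tail}. Consider the event
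\[
M_j(t)>t^{-\eta'-j/q},\qquad M_i(t)\le t^{-\eta-i/q}\ \text{ for }0\le i\le i_0,\ i\ne j,\qquad\Big|\sum_{i>i_0}f_i(t)\Big|\le t .
\]
The first condition has probability $\exp(-(e_j(\eta')+o(1))\Theta(t))$. Each of the others fails with a probability of strictly smaller exponential order.

On this event, the bound on $M_{j-1}$ forces $|f_j(t)|>t^{-\eta'}$. Therefore
\[
|f(x(t))|\ge t^{-\eta'}-i_0t^{-\eta}-t>a
\]
for small $t$. Let $\eta'\downarrow\eta$, and then $\eta\downarrow0$. With $t=\ep^2$ this proves \eqref{eq-log-limit}.

The upper bound of the LDP follows from \eqref{eq-log-limit}. The lower bound follows from \eqref{eq-log-limit} and Lemma \ref{lemma-poincare} on $(a_0,\infty)$, and from \eqref{eq-classical} on $[0,a_0]$.
\end{proof}

\section{Examples}\label{sec-example}

\subsection{Nilpotent diffusions}

Let the $X_i$ be left invariant on the simply connected group with nilpotent Lie algebra $\fL$. Weight the exponential coordinates by the lower central series. Each $X_i$ strictly lowers the weighted degree of a polynomial.

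Let $\cF$ be the space of polynomials of weighted degree at most a given integer. Then $H$ is unipotent, $K$ is trivial, and all words with $n+p$ large vanish. So every real $\alpha\ge1$ is admissible. If $\cF$ contains the coordinates, $\ev$ is an embedding. Theorem \ref{thm-graded} then applies to every Borel set of paths in the group, and hence in any manifold on which the group acts.

\begin{proof}[Proof of Theorem \ref{main2}(1)]
The set in \eqref{eq-index} is finite, which excludes case (3).

The grades $\alpha_k$ of \cite{BW} are the jumps of the flag $W(\alpha)$, where $W(\alpha)\subset\fL$ is spanned by the brackets whose multi-index satisfies $1+2p(J)/n(J)\le\alpha$. For $k\ge2$, choose $\lambda\in\fL^*$ vanishing on $W(\alpha_{k-1})$ but not on $W(\alpha_k)$. Put $f=\lambda\circ\log$, with $x_0$ the identity. This function vanishes on the leaf.

By the Campbell--Hausdorff formula, $X_Jf(x_0)$ is the value of $\lambda$ on a combination of brackets made of the letters of $J$. Hence $\alpha(f)\ge\alpha_k$, by \eqref{eq-index-simple}. On the other hand, $\lambda$ is nonzero on some bracket with $1+2p/n=\alpha_k$. Expanding this bracket into products $X_J$ shows that the value $\alpha_k$ is attained.
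\end{proof}

\begin{remark}\label{rmk-correction}
Theorem 3.4 of \cite{BW} discards the term $\ep^2sX_0$ of the exponential coordinates, and this changes the event. Take the Kolmogorov diffusion and the event $\{x^2>1\}$. The upper bound of that theorem is minus
\[
\inf\Big\{\frac12\int_0^1\dot h^2:\ \int_0^1h_sds-\frac12h_1\ge1\Big\}
\]
(see \cite[Section 4.2]{BW}). The constraint reads $\int_0^1(\frac12-s)\dot h_sds\ge1$, so this infimum equals $6$. The true limit is $-3/2$. Theorem \ref{thm-graded} uses an invertible dilation and keeps the drift $\bar A_0$. Here $Y^\ep=(1,\ep^2x^1,x^2)$ at grade $3$, and both bounds equal $-3/2$.
\end{remark}

\subsection{Solvable diffusions}

For $j\ge0$ consider the ideal
\[
\cZ_j=\{z\in\cA:\ \xi WzW'f=0\text{ whenever }p(W)+p(W')\le j\}.
\]
For a unital algebra homomorphism $\chi:\cA\to\mathbb C$, let $j(\chi)$ be the least $j$ with $\chi(\cZ_j)=0$, and put $|\chi|^2=\sum_{i\ge1}(\operatorname{Re}\chi(A_i))^2$. We will show that for solvable $\fL$, in case (3),
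\begin{equation}\label{eq-solv}
c(f)=2\min_{|\chi|>0}\frac{j(\chi)^2}{|\chi|^2}.
\end{equation}
For the second diffusion of Example \ref{ex-old} there is one such $\chi$, with $j(\chi)=|\chi|=1$, and we recover the constant $2$.

\begin{proof}[Proof of Theorem \ref{main2}(2)]
By Lie's theorem, $A_0,\dots,A_m$ are simultaneously triangular over $\mathbb C$. In the polynomial case the elements of $\cN$ are nilpotent, hence strictly triangular. So $n<d$ in \eqref{eq-index}, and a finite infimum is attained.

In the exponential case $\alpha=q=1$. At order $j$, lifting embeds $\cA/\cZ_j$ in $\cO/\cJ$. The ideal generated by $\hat A_0$ is nilpotent, because $\hat W=O(y^{p(W)-C})$.

Let $g\in\cR_T$ be produced by a control $u$. Modulo this ideal, $g$ is the lift of $h(T)$, where $\dot h=h\sum_iu_iA_i$. So $\varrho_j(g)$ is the spectral radius of $h(T)$ in $\cA/\cZ_j$. By Lie's theorem again,
\[
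\log\varrho_j(g)=\max_{j(\chi)\le j}\ \sum_i\operatorname{Re}\chi(A_i)\int_0^Tu_i .
\]
The Cauchy--Schwarz inequality is an equality for suitable constant controls. It gives $c_j=\min_{j(\chi)\le j}1/(2|\chi|^2)$, and \eqref{eq-cf} becomes \eqref{eq-solv}.
\end{proof}

\subsection{Cyclic diffusions}

\begin{proof}[Proof of Theorem \ref{main2}(3)]
The value $\alpha=1$ occurs in Example \ref{ex-old}. Let $r,q\ge1$ be integers. Use coordinates $x^l$ on $\R^{r+q}$, with $l$ taken modulo $r+q$, and put
\[
X_0=\sum_{0\le l<r}x^{l+1}\frac{\partial}{\partial x^l},\qquad X_1=\sum_{r\le l<r+q}x^{l+1}\frac{\partial}{\partial x^l}.
\]
Since $X_1$ acts nilpotently on affine functions, \eqref{eq-index-simple} applies. The coordinate $x^0$ is constant on leaves.

Start from the point where $x^0=1$ and the other coordinates vanish, and take $f=x^0-1$. The pairs $(n,p)$ in \eqref{eq-index-simple} are $(kq,kr)$, $k\ge1$. So the index $1+2r/q$ is attained.

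Start instead from the point where $x^1=1$ and the other coordinates vanish, and take $f=x^0$. The pairs are now $(kq,kr+1)$. The index is the same, and it is not attained.
\end{proof}

\begin{proof}[Proof of \eqref{eq-sl2}]
This is the last construction with $r=q=1$, so $\alpha=3$. Here $\hat A_0=A_0$, $\hat N_1=A_1$, $\hat\xi=\xi$ and $\hat f=yf$. For $j\ge1$, the number $\varrho_j(g)$ is the spectral radius $\varrho$ of the transfer matrix of $\ddot\psi=u\psi$ over $[0,T]$.

Replacing $u$ by $|u|$ dominates this matrix entry by entry, so we may assume $u\ge0$. If $\varrho>1$, the Perron--Frobenius theorem gives a positive solution with $(\psi,\dot\psi)(T)=\varrho\,(\psi,\dot\psi)(0)$. Then $z=\dot\psi/\psi$ satisfies $z(0)=z(T)$, $u=\dot z+z^2$ and $\int_0^Tz=\log\varrho$. Hence
\[
\int_0^Tu^2=\int_0^T(\dot z^2+z^4)\ge T^{-3}(\log\varrho)^4,
\]
with equality for constant $u$. So $c_j=\frac12$ for all $j\ge1$, and $c(f)=\frac12\cdot2^4=8$.
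\end{proof}

\subsection{The control problem with drift}

\begin{proof}[Proof of Theorem \ref{main3}]
Replace $w$ by $\sqrt\delta\,w$ in \eqref{eq-sde}, where $\delta=\delta(\ep)\in(0,1]$ is arbitrary, and write $\p_\delta$ for the resulting law. The only effect on \eqref{eq-parameters} is that $v$ becomes $\tau^{-\alpha}/\delta$. The hypotheses of Section \ref{sec-model} still hold. The constant in \eqref{eq-moment}, the Lagrangians and all the algebraic objects are unchanged. So the proofs of the tail asymptotics in Sections \ref{sec-general} and \ref{sec-log} apply, with all rates divided by $\delta$.

Let $v_\ep$ be the rate in Theorem \ref{main1}. Since $\delta(\ep)$ was arbitrary, at every continuity point $a>a_0$ of $J_f$ we have
\[
\sup_{0<\delta\le1}\Big|\frac{\delta}{v_\ep}\log\p_\delta(|f(x^\ep(1))|>a)+J_f(a)\Big|\longrightarrow0\qquad\text{as }\ep\to0 .
\]
Now fix $\ep$, and apply Theorem \ref{thm-model} with $K_i=0$ and $v=1/\delta\to\infty$. For $a'>a$ this gives
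\[
\limsup_{\delta\to0}\delta\log\p_\delta(|f(x^\ep(1))|>a')\le-I^\ep(a)\le\liminf_{\delta\to0}\delta\log\p_\delta(|f(x^\ep(1))|>a).
\]
Letting $\ep\to0$, and then $a'\downarrow a$ along continuity points, we get $I^\ep(a)/v_\ep\to J_f(a)\in(0,\infty)$.
\end{proof}

\subsection{Events outside the classification}\label{sec-bad}

We first show that the absolute value in Theorem \ref{main1} is needed. Fix $0<\rho<1$. On $\R^4$, with coordinates $z_1,\dots,z_4$ and starting point $0$, take
\[
X_1=\partial_1,\qquad X_0=z_1\partial_2+\partial_3+(z_3z_1-\rho z_2)^2\partial_4,\qquad f=z_2^2z_3^2-z_4 .
\]
Both fields are complete, and homogeneous of degree $-1$ for the weights $(1,2,1,5)$. So $\fL$ is nilpotent and $f$ is of finite type.

\begin{proposition}
The event $\{f(x^\ep(1))>1\}$ has grade $4+\frac4{1+2\rho}$. This grade is irrational when $\rho$ is.
\end{proposition}

\begin{proof}
Let $U(s)=\int_0^sw$ and $Q(U)=\int_0^1(s\dot U-\rho U)^2ds$. By scaling,
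\[
\p(f(x(t))>1)=\p\big(tU(1)^2-Q(U)>t^{-4}\big).
\]
Put $\sigma=(4t)^{1/(1+2\rho)}$. We show that minus the logarithm of this probability is of order $t^{-5}\sigma^{2\rho-3}$, which is the claim.

On the event we have $|U(1)|>t^{-5/2}$ and $Q(U)<tU(1)^2$. The derivative of $s^{-\rho}U$ is $s^{-\rho-1}(s\dot U-\rho U)$. The Cauchy--Schwarz inequality therefore gives
\[
|U(1)-\sigma^{-\rho}U(\sigma)|\le Q(U)^{1/2}\sigma^{-\rho-1/2}\le\tfrac12|U(1)| .
\]
So $|U(\sigma)|\ge\frac12\sigma^\rho t^{-5/2}$. Since $U(\sigma)$ is a centered Gaussian variable of variance $\sigma^3/3$, we obtain the upper bound on the probability.

Conversely, let $\chi$ be smooth, equal to $0$ near $0$ and to $1$ on $[1,\infty)$. Put $U_*(s)=2t^{-5/2}s^\rho\chi(s/(c\sigma))$. For a small constant $c>0$ we have
\[
Q(U_*)\le t^{-4},\qquad tU_*(1)^2=4t^{-4},\qquad\int_0^1\ddot U_*^2\le Ct^{-5}\sigma^{2\rho-3}.
\]
For small $t$ the event thus contains $\{\|w-\dot U_*\|_\infty\le1\}$. By the Cameron--Martin formula and symmetry, this ball has probability at least $\exp(-\frac12\int_0^1\ddot U_*^2)\,\p(\|w\|_\infty\le1)$.
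\end{proof}

\begin{remark}
The finite type assumption is also needed. Let $X_1=\frac{\partial}{\partial x^1}$, $X_0=e^{(x^1)^2}\frac{\partial}{\partial x^2}$ and $x_0=0$. The event $\{|x^2(t)|>1\}$ implies $\max_{[0,t]}w^2>\log(1/t)$, and it is implied by $\min_{[t/2,t]}w^2>\log(2/t)$. Its rate is therefore $\ep^{-2}\log(1/\ep)$, which is not among those of Theorem \ref{main1}.
\end{remark}

\end{document}
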